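\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof that there is no Diophantine quintuple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Diophantine quintuple is a set of five positive integers in which the product of any two is one less than a square. He, Togb\'e and Ziegler proved that no such set exists. We give a much shorter proof. It starts from two older facts: the four smallest elements of a quintuple form a regular quadruple, and the second element exceeds $50000$. From there, one interpolation determinant and elementary congruences reduce the problem to $24$ triples, which can be excluded with a pocket calculator.
\end{abstract}

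\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

By a \emph{Diophantine $m$-tuple} we mean a set of $m$ positive integers such that the product of any two of them, increased by $1$, is a square. The problem of finding such sets goes back to Diophantus, who worked with rational numbers. Fermat gave the quadruple $\{1,3,8,120\}$, and Baker and Davenport \cite{BD} showed that no fifth integer can be added to it. Dujella \cite{Duj} proved that the number of quintuples is finite, and He, Togb\'e and Ziegler \cite{HTZ} proved that it is zero. The aim of this paper is a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
No Diophantine quintuple exists.
\end{theorem}

Let $a<b<c$ form a Diophantine triple, and let $r,s,t$ be the positive integers with
$$ab+1=r^2,\qquad ac+1=s^2,\qquad bc+1=t^2.$$
We speak of an \emph{Euler triple} if $c=a+b+2r$. By a construction of Arkin, Hoggatt and Straus \cite{AHS}, every triple extends to a quadruple, called \emph{regular}, by
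$$d_+=a+b+c+2abc+2rst.$$
We take two results on Diophantine tuples from the literature. Both are older than \cite{HTZ}, and the first is also the starting point of that paper.

\begin{theorem}[Fujita \cite{Fuj}]\label{thm:fujita}
In a Diophantine quintuple $a<b<c<d<e$ we have $d=d_+$.
\end{theorem}

\begin{theorem}[Bliznac and Filipin \cite{BF}; see also \cite{BT}]\label{thm:small}
Suppose that five distinct positive integers have the property that the product of any two of them, increased by $4$, is a square. Then the second smallest exceeds $10^5$.
\end{theorem}

Doubling the elements of a Diophantine quintuple, we see from Theorem \ref{thm:small} that $b>50000$. That theorem was obtained by Baker--Davenport reduction on a computer, so our proof inherits this verification of small cases. For comparison, the upper bound for $d$ known before \cite{HTZ} was about $7\cdot10^{67}$ \cite{CT}.

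The proof in \cite{HTZ} combines the estimates of Matveev, Mignotte and Laurent for linear forms in logarithms with several further theorems on Diophantine tuples and a classification of triples. It ends with a computer reduction of about $2.8\cdot10^8$ triples. Theorem \ref{thm:main} also follows from the stronger statement that every Diophantine quadruple is regular. Dujella, Kazalicki and Slijep\v{c}evi\'c \cite{DKS} have recently proved this, using three different determinants, a descent and two computer tests, one of which covers the Euler triples with $r<10^{10}$ and $c<10^{12}$. He \cite{He} derives the same statement, also with a computer, assuming two results from arithmetic tensor geometry.

The deduction of Theorem \ref{thm:main} from Theorems \ref{thm:fujita} and \ref{thm:small} given below uses no result of \cite{HTZ}, \cite{DKS} or \cite{He}. It quotes no estimate for linear forms in logarithms and needs no computer search.

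\section{Outline of the proof}\label{sec:outline}

The proof has three new ingredients.
\begin{enumerate}
\item For a regular quadruple, a certain quotient $\xi$ of three Pell units satisfies $0<\log\xi<1/(4bc)$.
\item A determinant built from $\xi$ bounds the Pell index of the fifth element by an absolute constant.
\item For Euler triples, congruences modulo all three of $r,s,t$ force this index to be larger than that constant.
\end{enumerate}

Section \ref{sec:aux} introduces $\xi$. In Section \ref{sec:pell} we attach indices $l,m,n$ to a smallest quintuple; descent to a minimal counterexample is used in a similar way in \cite{Duj}. Section \ref{sec:gap} proves that $l>m>3.123\sqrt{ac}$ by the congruence method of Dujella and Peth\H{o} \cite{DP}. This bound is known from \cite{HTZ}, which refines \cite{WH}. We include a short proof, in which the comparison of two Pell sequences follows \cite{He}.

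The main step is Section \ref{sec:det}. It shows that $l<320000$, and gives bounds below $30000$ in the critical cases. We use Laurent's method of interpolation determinants \cite{Lau}, with the zero lemma of Laurent, Mignotte and Nesterenko \cite{LMN}, which we reprove. That numbers close to $1$ improve such estimates was observed by Shorey \cite{Sho}. Determinants formed from Pell units and ratios of Pell solutions, and estimated by Chebyshev expansions, appear in \cite{DKS}, where two nearly equal units are also exploited for certain Euler triples. What is special to a quintuple is that $\xi$ is available for every triple, so that polynomials in one variable suffice.

Section \ref{sec:euler} excludes Euler triples. The congruences modulo $s$ and $t$ used there come from \cite{HTZ}; adding the modulus $r$ removes the need for linear forms in two logarithms. Section \ref{sec:non} treats the remaining triples.

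\section{Auxiliary results}\label{sec:aux}

Until the end of the paper we suppose that a Diophantine quintuple exists, and we fix one, $a<b<c<d<e$, with $e$ as small as possible. Then $d=d_+$ and $b>50000$. Define positive integers by
\begin{gather*}
ad+1=x^2,\qquad bd+1=y^2,\qquad cd+1=z^2,\\
ae+1=X^2,\qquad be+1=Y^2,\qquad ce+1=Z^2,\qquad de+1=W^2.
\end{gather*}
Squaring shows that $x=at+rs$, $y=bs+rt$ and $z=cr+st$. We also put
$$a'=a+b+c+2abc-2rst,\qquad r'=rs-at,\qquad t'=rt-bs.$$
Direct expansion gives $r',t'>0$ and
\begin{equation}\label{eq:ids}
\begin{gathered}
aa'+1=r'^2,\qquad ba'+1=t'^2,\qquad ca'+1=(cr-st)^2,\\
a'd=(c-a-b)^2-4r^2,\qquad s=r'r+at'.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:size}
We have $4abc<d<4abc+6c$. If $\{a,b,c\}$ is an Euler triple, then $d=4rst$. Otherwise $a'\ge1$ and $c>4aa'b$.
\end{lemma}

\begin{proof}
Since $ca'+1$ is a square, $a'\ge0$. The bounds for $d$ follow from $rst>abc$ and $d+a'=4abc+2(a+b+c)$. By \eqref{eq:ids} and $c>b$, we have $a'=0$ exactly when $c=a+b+2r$, and then $d=d-a'=4rst$. Otherwise $4abca'<a'd<c^2$.
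\end{proof}

\begin{lemma}\label{lem:field}
The field $\FF=\QQ(\sqrt{ab},\sqrt{ac},\sqrt{ad})$ has degree $8$.
\end{lemma}

\begin{proof}
The product of any two of $a,b,c,d$ is one less than a square, so it is not a square. The number $abcd=(abc+rst)^2-(ab+ac+bc+1)$ lies strictly between $(abc+rst-1)^2$ and $(abc+rst)^2$.
\end{proof}

Consider the following units of $\FF$:
$$\alpha_1=r+\sqrt{ab},\qquad \alpha_2=s+\sqrt{ac},\qquad \alpha_3=x+\sqrt{ad},\qquad \xi=\frac{\alpha_3}{\alpha_1\alpha_2}.$$

\begin{lemma}\label{lem:xi}
The number $\delta=\log\xi$ satisfies $0<\delta<1/(4bc)$.
\end{lemma}

\begin{proof}
We have $\cosh\log\alpha_3=rs+at$ and $\cosh\log(\alpha_1\alpha_2)=rs+a\sqrt{bc}$. The difference is positive and less than $a/(2\sqrt{bc})$. Since
$$\sinh\log(\alpha_1\alpha_2)=r\sqrt{ac}+s\sqrt{ab}>2a\sqrt{bc},$$
the mean value theorem gives the claim.
\end{proof}

\section{System of Pell equations}\label{sec:pell}

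Every pair contained in $\{a,b,c,d\}$ gives a Pell equation for two of $X,Y,Z,W$. One reduction handles them all.

\begin{lemma}\label{lem:red}
Let $p<p'$ and $g,\rho,U,V$ be positive integers with $pp'+1=\rho^2$, $pg+1=U^2$ and $p'g+1=V^2$. There are integers $k\ge0$, $U_0>0$ and $V_0$, with $|V_0|<p'$, such that
$$U\sqrt{p'}+V\sqrt p=(U_0\sqrt{p'}+V_0\sqrt p)(\rho+\sqrt{pp'})^{2k}.$$
They satisfy $U\equiv U_0\pmod{2p}$, $V\equiv V_0\pmod{2p'}$ and
$$(U,V)\equiv(-1)^k(U_0,V_0)\pmod{2\rho}.$$
Moreover $U_0^2=pf+1$ and $V_0^2=p'f+1$ for an integer $f$ with $0\le f<p'$.
\end{lemma}

\begin{proof}
Put $\alpha=\rho+\sqrt{pp'}$. Multiplication by $\alpha^{\pm2}$ acts by
$$(U,V)\mapsto\bigl((2pp'+1)U\pm2\rho pV,\ (2pp'+1)V\pm2\rho p'U\bigr).$$
This map preserves the equation $p'U^2-pV^2=p'-p$, and it yields the congruences. Choose $k\ge0$ so that $u=(U_0\sqrt{p'}+V_0\sqrt p)/\sqrt{p'-p}$ lies in $[\alpha^{-1},\alpha]$. Changing the sign of $V_0$ turns $u$ into $1/u$. Hence $U_0>0$ and
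$$|V_0|\sqrt p=\tfrac12\,|u-u^{-1}|\sqrt{p'-p}\le\sqrt{pp'(p'-p)},$$
so $|V_0|<p'$. Finally $V_0^2\equiv V^2\equiv1\pmod{p'}$, and we take $f=(V_0^2-1)/p'$.
\end{proof}

\begin{lemma}\label{lem:pell}
There are a sign $\eps=\pm1$ and positive integers $l,m,n$ such that
\begin{align*}
X\sqrt d+W\sqrt a&=(\sqrt d+\eps\sqrt a)(x+\sqrt{ad})^{2l},\\
Y\sqrt d+W\sqrt b&=(\sqrt d+\eps\sqrt b)(y+\sqrt{bd})^{2m},\\
Z\sqrt d+W\sqrt c&=(\sqrt d+\eps\sqrt c)(z+\sqrt{cd})^{2n}.
\end{align*}
Furthermore, there are $h,j,k\in\{0,1\}$ such that
\begin{equation}\label{eq:signs}
\begin{gathered}
X\equiv Y\equiv(-1)^h\pmod{2r},\qquad X\equiv Z\equiv(-1)^j\pmod{2s},\\
Y\equiv Z\equiv(-1)^k\pmod{2t}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:red} with $g=e$, $p'=d$ and $p=a,b,c$. The conditions $V_0\equiv W\pmod{2d}$ and $|V_0|<d$ determine $V_0$, so $V_0$ and $f$ are the same in the three cases. Thus $af+1$, $bf+1$, $cf+1$ and $df+1$ are squares; in particular $f\ne a,b,c$. If $f>0$, then $\{a,b,c,d,f\}$ is a quintuple with largest element $d$, contrary to the choice of $e$. Hence $f=0$, $U_0=1$ and $V_0=\eps=\pm1$. The exponents are positive because $W>1$.

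Lemma \ref{lem:red} also gives $Y\equiv1\pmod{2b}$ and $Z\equiv1\pmod{2c}$. When we apply it to the pairs $(a,b)$, $(a,c)$ and $(b,c)$, we therefore find $V_0=U_0=1$ each time. This proves \eqref{eq:signs}.
\end{proof}

\section{The gap principle and the classical congruence}\label{sec:gap}

Define integers $X_i,W_i$ by $X_i\sqrt d+W_i\sqrt a=(\sqrt d+\eps\sqrt a)\alpha_3^{2i}$. Then
\begin{equation}\label{eq:rec}
W_0=\eps,\qquad W_1=\eps+2d(x+\eps a),\qquad W_{i+1}-2W_i+W_{i-1}=4adW_i.
\end{equation}
The $X_i$ obey the same recurrence, with $X_0=1$ and $X_1=1+2ad+2\eps ax$. Induction gives
\begin{equation}\label{eq:cong}
X\equiv1+2\eps axl\pmod{2d},\qquad W\equiv\eps+2d(xl+\eps al^2)\pmod{8d^2}.
\end{equation}
The same holds with $(X,a,x,l)$ replaced by $(Y,b,y,m)$ or by $(Z,c,z,n)$. Put
$$\kappa=\frac{\log(y+\sqrt{bd})}{\log(x+\sqrt{ad})}.$$

\begin{lemma}\label{lem:order}
We have $n<m<l$ and $\kappa m-\frac12<l<\kappa m$.
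\end{lemma}

\begin{proof}
Since $d>2z$, we have $y-x=(b-a)d/(x+y)>b-a$, and so $y+\eps b>x+\eps a>0$. By \eqref{eq:rec}, the sequence $W_i$ is increasing, and for $i\ge1$ its terms are smaller than those of the analogous sequence for $b$. Hence $m<l$. In the same way $n<m$.

Let $F_p(u)=\eps\cosh u+\sqrt{d/p}\,\sinh u$. Then
$$W=F_a(2l\log\alpha_3)=F_b(2\kappa m\log\alpha_3).$$
For $u\ge1$ both functions increase, and $\exp u<F_b(u)<F_a(u)<\alpha_3\exp u$. This gives $2l<2\kappa m<2l+1$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is a positive integer $q$ such that
\begin{equation}\label{eq:q}
bm^2+\eps ym-al^2-\eps xl=4dq.
\end{equation}
Moreover $m>3.123\sqrt{ac}$ and $n>3.123\sqrt{ab}$.
\end{lemma}

\begin{proof}
By \eqref{eq:cong}, equation \eqref{eq:q} defines an integer $q$. Since $y+\sqrt{bd}<\alpha_3\sqrt{b/a}$ and $\log\alpha_3>2$, we have
$$\frac{l^2}{m^2}<\kappa^2<\Bigl(1+\frac14\log\frac ba\Bigr)^2<\sqrt{\frac ba}<\frac{b+1}{a+1}.$$
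Put $A=bm^2-al^2$ and $B=ym-xl$. It follows that
$$0<l^2-m^2<A,\qquad B(ym+xl)=dA-(l^2-m^2),\qquad 4dq=A+\eps B.$$
In particular $B>0$. If $q=0$, then $B=A$, so $A$ divides $l^2-m^2$, which is impossible. If $q<0$, then $B\ge A+4d$, so $B(ym+xl)>B^2>dA$, which is also impossible. Thus $q\ge1$, and
$$4d\le A+B<bm^2+(y-1)m<bm^2+m\sqrt{bd}.$$
Therefore $m>\frac12(\sqrt{17}-1)\sqrt{d/b}>(\sqrt{17}-1)\sqrt{ac}$. The same argument, applied to $b,c$ in place of $a,b$, gives the bound for $n$.
\end{proof}

\section{An interpolation determinant}\label{sec:det}

We now bound $l$ from above.

\begin{proposition}\label{prop:l}
We have
\begin{equation}\label{eq:l}
l<\max\Bigl\{20000,\ \frac{3400\log(cd)}{\log(4bc)-22.5}\Bigr\}.
\end{equation}
In particular $l<320000$.
\end{proposition}

The last assertion follows from \eqref{eq:l}, because $\log(4bc)>23$ and $cd<(4bc)^2$. For the rest of this section we assume $l\ge20000$.

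Write $(a_1,a_2,a_3)=(b,c,d)$ and
$$u_1=X+Y\sqrt{a/b},\qquad u_2=X+Z\sqrt{a/c},\qquad u_3=X+W\sqrt{a/d}.$$
The number $u_j$ lies in $\QQ(\sqrt{aa_j})$, where it has norm $\rho_j=1-a/a_j$, and $u_j\sqrt{a_j}$ is an algebraic integer. Put $T=\log u_3$. From $u_j=X+\sqrt{ae+a/a_j}$ we obtain
\begin{equation}\label{eq:close}
0\le\log u_j-T<2\exp(-2T).
\end{equation}
Further, put
$$D=\log(\alpha_1\alpha_2),\qquad G=\log(4bc)-7,\qquad v=(\log\alpha_1,\log\alpha_2,-D),$$
and let $L$ be the Euclidean length of $v$. Lemmas \ref{lem:xi} and \ref{lem:pell} give $T>(2l-1)D$. Since also $2D>\log(4bc)$, we have
\begin{equation}\label{eq:sizes}
16<G<2D,\qquad 1.224D<L<1.415D,\qquad T>39000D>4\cdot10^5.
\end{equation}
We choose the integers
$$K=\lceil0.6\,T/G\rceil,\qquad N=11K,\qquad J=\lceil66L/G\rceil,\qquad H=\lceil N/J\rceil+10.$$
By \eqref{eq:sizes} we have $T/G>19500$, $T/L>27500$ and $66L/G>40$. Hence
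\begin{equation}\label{eq:par}
K<0.6001\,\frac TG,\qquad J<67.65\,\frac LG,\qquad H<0.1005\,\frac TL,\qquad JH<1.005N.
\end{equation}

For $k\in\ZZ$ and $\mu\in\ZZ^3$ with $\mu_1+\mu_2+\mu_3=0$, consider
$$P=\xi^ku_1^{\mu_1}u_2^{\mu_2}u_3^{\mu_3}\in\FF.$$
By \eqref{eq:close}, this number is extremely close to $\xi^k$. Its other conjugates are governed by the vector $T\mu-kv$, so we shall choose $\mu$ and $k$ to make that vector short.

The vectors $\mu$ form a lattice of covolume $\sqrt3$ in a plane containing $v$. Let $w$ be a unit vector of this plane orthogonal to $v$, and write
$$\mu=\vartheta\,v/L+\eta\,w.$$
List the lattice points with $\vartheta>0$ and $|\eta|\le1/20$ in order of increasing $\vartheta$. Distinct lattice points are at least $\sqrt2$ apart, so consecutive values of $\vartheta$ differ by more than $1$. The coordinate $\eta$ is a constant multiple of $\mu_1+\mu_3(\log\alpha_1)/D$. The number $(\log\alpha_1)/D$ is irrational, since $\alpha_1$ and $\alpha_2$ are units of different quadratic fields. By Weyl's equidistribution theorem, therefore, along our list
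\begin{equation}\label{eq:means}
\text{the gaps in $\vartheta$ have mean }10\sqrt3,\quad\text{and $\eta^2$ has mean }1/1200.
\end{equation}

Take any $J$ consecutive points of the list, with coordinates $(\vartheta_\tau,\eta_\tau)$ for $1\le\tau\le J$. We call them a \emph{window}, and put
\begin{gather*}
R=(\vartheta_J-\vartheta_1+1)\frac TL,\qquad V=\frac1J\sum_{\tau=1}^J\eta_\tau^2,\\
\Omega=\frac{H^2}{2K}\sum_{\tau=1}^{J-1}\tau(J-\tau)(\vartheta_{\tau+1}-\vartheta_\tau).
\end{gather*}
Note that $R\ge JT/L>4K$. We shall prove that every window satisfies
\begin{multline}\label{eq:key}
2.48\,T\le\frac{GK}2+4K\Bigl(\log\frac R{4K}+\frac32\Bigr)+\frac R{870}\\
+22\sqrt{VT^2+\frac{H^2L^2}{12}}+\frac{8\Omega D}{NL}\log(cd)+0.002\,T,
\end{multline}
and then average over the windows. Inequality \eqref{eq:key} is trivial if $R\ge4000T$, so we fix a window with $R<4000T$.

To each point $\mu$ of the window attach a block of $H$ consecutive integers $k$ whose centre is within $1/2$ of $T\vartheta/L$. Since $H<T/L$, the blocks are disjoint and lie in an interval of length $R$. Form the matrix with entries
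$$\binom ki P^\lambda.$$
Its $N$ rows are indexed by the integers $0\le i<K$ and $-5\le\lambda\le5$, and its $JH$ columns by the pairs $(\mu,k)$ just chosen.

\begin{lemma}\label{lem:rank}
This matrix has rank $N$.
\end{lemma}

\begin{proof}
Otherwise there are $g\le11$ distinct exponents $\lambda_1,\dots,\lambda_g$ and nonzero polynomials $Q_1,\dots,Q_g$ of degree less than $K$ such that $\sum_hQ_h(k)P^{\lambda_h}=0$ for every column. Within a block, replacing $k$ by $k+1$ multiplies $P$ by $\xi$. Hence the polynomial
$$\det\bigl(Q_h(k+i)\,\xi^{i\lambda_h}\bigr)_{0\le i<g,\ 1\le h\le g}$$
in $k$ vanishes at the first $H-10$ integers of each block. These are at least $N$ zeros, while the degree is less than $N$. But the polynomial is not zero. Indeed, its leading coefficient is the product of those of the $Q_h$ and the Vandermonde determinant of the distinct numbers $\xi^{\lambda_h}$.
\end{proof}

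Let $\Delta\in\FF$ be a nonzero $N\times N$ minor. Each term in the expansion of $\Delta$ assigns an exponent $\lambda$ to each of its columns, and uses each of $-5,\dots,5$ exactly $K$ times. In what follows, sums such as $\sum\lambda\mu_j$ run over these columns, for one such assignment. In particular
$$\sum\lambda=0,\qquad\sum\lambda^2=10N.$$
Let $\Omega_j$ be the maximum of $|\sum\lambda\mu_j|$ over all assignments, and let $\sigma$ run through the eight automorphisms of $\FF$.

\begin{lemma}\label{lem:norm}
We have
\begin{gather}
\sum_\sigma\log|\sigma\Delta|\ge-\sum_{j=1}^3\Omega_j(8\log a_j+4\log\rho_j),\label{eq:norm}\\
8\sum_{j=1}^3\Omega_j\log a_j\le\frac{8\Omega D}L\log(cd)+8DN.\label{eq:den}
\end{gather}
\end{lemma}

\begin{proof}
If $|g|\le\Omega_j$, then
$$u_j^g(a_ju_j)^{\Omega_j}=(u_j\sqrt{a_j})^{\Omega_j+g}(\sqrt{a_j})^{\Omega_j-g}$$
is an algebraic integer. As $\xi$ is a unit, $\Delta\prod_j(a_ju_j)^{\Omega_j}$ is a nonzero algebraic integer. The norm of $a_ju_j$ from $\FF$ to $\QQ$ is $a_j^8\rho_j^4$, and \eqref{eq:norm} follows.

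The sum of any $g$ of the $N$ exponents $\lambda$ has absolute value at most $g(N-g)/(2K)$. Indeed, the sum of the $g$ largest equals this concave function of $g$ when $K$ divides $g$, and is linear in between. Now at most $\tau H$ columns of $\Delta$ belong to the first $\tau$ blocks, and at most $(J-\tau)H$ to the others. Summation by parts therefore gives $|\sum\lambda\vartheta|\le\Omega$. Since $|\lambda\eta|\le1/4$, we get
$$\Omega_j\le\Omega|v_j|/L+N/4.$$
This implies \eqref{eq:den}, because $v_1+v_2=|v_3|=D$ and $\log(bcd)<2\log d<4D$.
\end{proof}

To estimate the conjugates of $\Delta$ we change the polynomial basis. Let $k_0$ be the midpoint of an interval of length $R$ containing the blocks, and write
$$4(k-k_0)/R=\zeta+\zeta^{-1},\qquad|\zeta|=1.$$
Put $C_0=1$ and $C_i=\zeta^i+\zeta^{-i}$ for $i\ge1$. Then $C_i$ is a monic polynomial of degree $i$ in $C_1$. Row operations give
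$$\sigma\Delta=\Pi\,\Delta_\sigma,\qquad\Delta_\sigma=\det\bigl(C_i\,(\sigma P)^\lambda\bigr),\qquad\Pi=\prod_{i<K}\Bigl(\frac{(R/4)^i}{i!}\Bigr)^{11}.$$
Using $\log i!\ge i\log i-i$ and $R>4K$, we find
\begin{equation}\label{eq:Pi}
\log\Pi\le11\int_0^Ku\Bigl(1+\log\frac R{4u}\Bigr)du=\frac{NK}2\Bigl(\log\frac R{4K}+\frac32\Bigr).
\end{equation}

Suppose that $\sigma$ multiplies $\sqrt{aa_j}$ by $\chi_j=\pm1$. If $\chi_j=-1$, then $\sigma\alpha_j=1/\alpha_j$ and $\sigma u_j=\rho_j/u_j$. With $p=T\mu-kv$ we obtain
\begin{equation}\label{eq:conj}
\log\sigma P=c_\sigma+\sum_{j=1}^3\chi_jp_j+\chi_3\frac{\delta R}4C_1+\nu_\sigma+\sum_{\chi_j=-1}\mu_j\log\rho_j.
\end{equation}
Here $c_\sigma$ does not depend on the column, and $\nu_\sigma$ is $\sum_j\chi_j\mu_j(\log u_j-T)$ minus its value at the first point of the window. Within the window each $\mu_j$ varies by at most $RL/T<4000L<T$. So \eqref{eq:close} gives
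\begin{equation}\label{eq:nu}
5|\nu_\sigma|\le20T\exp(-2T)<\exp(-E),\qquad\text{where }E=1.999\,T.
\end{equation}
The constant $c_\sigma$ has no effect on $\Delta_\sigma$, because $\sum\lambda=0$.

\begin{lemma}\label{lem:other}
We have
\begin{multline*}
\frac1N\sum_{\sigma\ne1}\log|\Delta_\sigma|\le22\sqrt{VT^2+\frac{H^2L^2}{12}}-\frac4N\sum_{j=1}^3\Omega_j\log\rho_j\\
+30D+18\delta R+7\log(2N)+1.
\end{multline*}
\end{lemma}

\begin{proof}
The number $|\Delta_\sigma|$ is at most $(2N)^N$ times the maximum of $\exp(\sum\lambda\log\sigma P)$ over all assignments. We insert \eqref{eq:conj} and add the contributions of the seven automorphisms. Each $\chi_j$ equals $-1$ four times, which gives the term with the $\Omega_j$. The terms with $C_1$ and $\nu_\sigma$ contribute at most $N(18\delta R+1)$.

Since $p_1+p_2+p_3=0$, the seven values of $\sum_j\chi_jp_j$ are $0$, $\pm2p_1$, $\pm2p_2$ and $\pm2p_3$. Let $\omega$ be $k$ minus the centre of its block, and put $p^*=T\eta w-\omega v$. Then $|p_j-p_j^*|\le D/2$, so replacing $p$ by $p^*$ costs at most $30DN$. The sum of $|p^*|^2=T^2\eta^2+L^2\omega^2$ over all $JH$ columns is at most $JH(VT^2+H^2L^2/12)$. By the Cauchy--Schwarz inequality, the remaining contribution is at most
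$$4\sqrt{10N}\sum_{j=1}^3\Bigl(\sum p_j^{*2}\Bigr)^{1/2}\le4\sqrt{30NJH}\,\sqrt{VT^2+\frac{H^2L^2}{12}}.$$
Finally $4\sqrt{30NJH}<22N$ by \eqref{eq:par}.
\end{proof}

At the identity the determinant is very small.

\begin{lemma}\label{lem:small}
We have
$$\frac1N\log|\Delta_1|\le-2.48\,T+\frac{GK}2+\frac R{875}+\log(256N).$$
\end{lemma}

\begin{proof}
By \eqref{eq:conj} we may take the entries to be $C_i\exp(\lambda\delta RC_1/4)\exp(\lambda\nu_1)$. The product of the first two factors is holomorphic for $\zeta\ne0$ and invariant under $\zeta\mapsto1/\zeta$. Its Laurent series therefore has the form $\sum_{g\ge0}\gamma_gC_g$, with coefficients depending only on the row. By Lemma \ref{lem:xi} we have $\delta\exp G<\exp(-7)$. So Cauchy's estimate on the circle $|\zeta|=\exp G$ gives
$$|\gamma_g|\le2\exp\bigl((i-g)G+R/875\bigr).$$

Expand also $\exp(\lambda\nu_1)$ in powers of $\nu_1$. Every row then becomes an absolutely convergent series in the row vectors $C_g\nu_1^h$, where $g,h\ge0$. We expand $\Delta_1$ multilinearly. A term vanishes unless its $N$ pairs $(g,h)$ are distinct. By \eqref{eq:nu} and $|C_g|\le2$, each term has absolute value at most
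$$(4N)^N\exp\Bigl(N\Bigl(\frac{GK}2+\frac R{875}\Bigr)-S\Bigr),$$
where $S$ is the sum of $gG+hE$ over its $N$ pairs. For distinct pairs,
\begin{align*}
S&\ge2EN-\sum_{g,h\ge0}\max\{0,\,2E-gG-hE\}\\
&\ge2EN-3E-\frac{5E^2}{2G}>2.484\,NT,
\end{align*}
where we used $N\ge6.6\,T/G$ and \eqref{eq:sizes}. Hence
$$\exp(-S)\le\exp(-2.48NT)\exp(-S/1000).$$
The sum of $\exp(-S/1000)$ over all choices of $N$ pairs is
$$\bigl(1-\exp(-G/1000)\bigr)^{-N}\bigl(1-\exp(-E/1000)\bigr)^{-N}<64^N.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:l}]
Insert \eqref{eq:Pi} and Lemmas \ref{lem:other} and \ref{lem:small} into \eqref{eq:norm}, divide by $N$, and use \eqref{eq:den}. The terms with $\log\rho_j$ cancel. We have $1/875+18\delta<1/870$. Since $N<T$, the inequalities \eqref{eq:sizes} give
$$38D+7\log(2N)+\log(256N)+1<0.002\,T.$$
This proves \eqref{eq:key}.

Now let the window slide along the list. The right side of \eqref{eq:key} is concave and increasing in $(R,V,\Omega)$. By Jensen's inequality, \eqref{eq:key} also holds for the limiting means $\bar R,\bar V,\bar\Omega$ of these quantities. By \eqref{eq:par} and \eqref{eq:means}, we have $\bar V=1/1200$ and
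\begin{align*}
\bar R&=\bigl(10\sqrt3\,(J-1)+1\bigr)\frac TL<1145\,\frac TG<1910K,\\
\bar\Omega&=10\sqrt3\,\frac{(J^3-J)H^2}{12K}<1085\,\frac{NL}G.
\end{align*}
Substituting these values and $HL<0.1005\,T$, we arrive at
$$2.48\,T<\Bigl(\frac G2+32.9\Bigr)K+0.901\,T+\frac{8680D\log(cd)}G+0.002\,T.$$
With $K<0.6001\,T/G$ this yields $(1.2769G-19.75)T<8680D\log(cd)$. Consequently
$$2l-1<\frac TD<\frac{6798\log(cd)}{G-15.5}.$$
Since $G-15.5=\log(4bc)-22.5<\log(cd)$, inequality \eqref{eq:l} follows.
\end{proof}

\section{Euler triples}\label{sec:euler}

For an Euler triple we have $d=4rst$. The congruences \eqref{eq:signs} and \eqref{eq:cong} can then be compared.

\begin{proposition}\label{prop:euler}
If $\{a,b,c\}$ is an Euler triple, then $l>100t$.
\end{proposition}

\begin{proof}
Here $s=a+r$ and $t=b+r$, which gives
\begin{gather*}
rs=at+1,\qquad rt=bs+1,\qquad st=cr-1,\\
x=2rs-1=2at+1,\qquad y=2rt-1,\qquad z=2st+1.
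\end{gather*}
In particular $r,s,t$ are pairwise coprime. Also $223<r<s<t$ and $t>50000$.

Let $h,j,k\in\{0,1\}$ be as in \eqref{eq:signs}. Modulo $2r$ we have $1-2h\equiv X\equiv1-2\eps al$. Thus $\eps al\equiv h\pmod r$, and multiplication by $-t$ gives $\eps l\equiv-ht\pmod r$. Treating the other five congruences of \eqref{eq:signs} in the same way, we obtain
\begin{align*}
\eps l&\equiv-ht\pmod r,&\eps l&\equiv-jt\pmod s,\\
\eps m&\equiv-hs\pmod r,&\eps m&\equiv-ks\pmod t,\\
\eps n&\equiv-jr\pmod s,&\eps n&\equiv-kr\pmod t.
\end{align*}

Suppose that $l\le100t$. By Lemmas \ref{lem:order} and \ref{lem:gap}, we have $r<n<100t$ and $s<m<100t$. If $j=k$, then $st$ divides $\eps n+jr$. If $h=k$, then $rt$ divides $\eps m+hs$. Both are impossible, as these two integers are nonzero and less than $101t$ in absolute value. Hence $h=j\ne k$, and
$$\eps l=urs-ht$$
for an integer $u$ with $a|u|\le100$.

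For either value of $k$, the number $bm^2+\eps ym$ is divisible by $t$. By \eqref{eq:q}, so is $al^2+\eps xl$. Modulo $t$ we have $\eps l\equiv u$ and $x\equiv1$, so $t$ divides $u(au+1)$. Since $|u(au+1)|\le10100<t$, either $u=0$, or $a=1$ and $u=-1$. Therefore $\eps=-1$, and three cases remain.
\begin{itemize}
\item $h=1$ and $l=t$. Then $t$ divides $m$, although $0<m<l$.
\item $a=1$, $h=0$ and $l=t+1$. Then $m\equiv s\pmod t$, although $s<m\le t$.
\item $a=1$, $h=1$ and $l=2t+1$. Then $m\in\{t,2t\}$ and $m\equiv s\pmod r$. As $t\equiv-1$ and $s\equiv1\pmod r$, this forces $r\le3$.
\end{itemize}
Each case is contradictory.
\end{proof}

\section{Non-Euler triples}\label{sec:non}

In this section we assume that $\{a,b,c\}$ is not an Euler triple, and derive a contradiction.

\begin{lemma}\label{lem:s}
We have $s<10^4$.
\end{lemma}

\begin{proof}
Suppose not, and put $u=\log\sqrt{ac}$, so that $u>9.21$. By Lemma \ref{lem:size} we have $4bc>8b^{3/2}\sqrt{ac}$, whence $\log(4bc)>u+18.3$. The same lemma gives $\log(cd)<\log(4bc)+2u+0.01$. Thus
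$$\frac{\log(cd)}{\log(4bc)-22.5}<1+\frac{2u+22.51}{u-4.2}<9.17,$$
and Proposition \ref{prop:l} gives $l<31200$. But $l>m>3.123\sqrt{ac}>31200$.
\end{proof}

The triple is determined by $(a,r,s)$, and few possibilities are left.

\begin{lemma}\label{lem:list}
The triple is one of the $24$ in Table \ref{tab:triples}.
\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{cl|cl}
\hline
$(a,a')$&$(r,s)$&$(a,a')$&$(r,s)$\\ \hline
$(1,3)$&$(571,2131)$, $(2131,7953)$&$(3,1)$&$(989,3691)$\\
$(1,8)$&$(373,2174)$, $(781,4552)$&$(3,5)$&$(433,3409)$\\
$(1,15)$&$(307,2417)$&$(3,8)$&$(782,7741)$\\
$(1,24)$&$(386,3821)$, $(584,5781)$&$(4,2)$&$(1393,8119)$\\
$(1,35)$&$(703,8377)$&$(4,6)$&$(881,8721)$\\
$(1,120)$&$(263,5774)$&$(4,12)$&$(571,7953)$\\
$(1,143)$&$(263,6301)$, $(311,7451)$&$(5,3)$&$(559,4401)$\\
$(1,168)$&$(311,8074)$, $(363,9424)$&$(8,1)$&$(1055,6149)$\\
$(2,4)$&$(985,5741)$&$(15,1)$&$(1189,9361)$\\
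$(2,12)$&$(683,6761)$&&\\ \hline
\end{tabular}
\medskip
\caption{The non-Euler triples with $b>50000$ and $s<10^4$}\label{tab:triples}
\end{table}

\begin{proof}
By Lemmas \ref{lem:size} and \ref{lem:s}, $a^2a'<ac/(4b)<500$. Since $aa'+1=r'^2$, either $a=1$ and $2\le r'\le22$, or $(a,a')$ is one of the following:
$$
\begin{array}{c|l@{\qquad}c|l@{\qquad}c|l}
a&a'&a&a'&a&a'\\ \hline
2&4,12,24,40,60,84,112&5&3,7,16&8&1,3,6\\
3&1,5,8,16,21,33,40&6&4,8&12&2\\
4&2,6,12,20,30&7&5,9&15&1
\end{array}
$$
Apply Lemma \ref{lem:red} to the pair $\{a,a'\}$ with $g=b$. It produces an integer $f$ with $0\le f<\max\{a,a'\}$ such that $af+1$ and $a'f+1$ are squares. For the pairs above, this forces $f=0$ or $f=a+a'-2r'$, except that $(1,120)$ also admits $f=3$ and $f=8$. Up to signs, the solution with $f=a+a'-2r'$ comes from one with $f=0$ on multiplying by $r'+\sqrt{aa'}$.

By \eqref{eq:ids}, the coefficient of $\sqrt{a'}$ in $(r\sqrt{a'}+t'\sqrt a)(r'+\sqrt{aa'})$ is $s$. Hence $r$ and $s$ are the absolute values of consecutive terms of a sequence
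$$U_{i+1}=2r'U_i-U_{i-1},\qquad(U_0,U_1)=(1,r'\pm a),$$
where for $(1,120)$ we also allow $(U_0,U_1)=(2,3)$ and $(2,41)$. Table \ref{tab:triples} lists the consecutive terms with $r^2>50000a+1$ and $s<10^4$. For instance, the pair $(1,3)$ gives the sequence $1,3,11,41,153,571,2131,7953,29681,\dots$.
\end{proof}

\begin{proposition}\label{prop:non}
None of the triples in Table \ref{tab:triples} can be $\{a,b,c\}$.
\end{proposition}

\begin{proof}
Consider first the fifteen triples that do not appear in Table \ref{tab:roots}. For $(a,r,s)=(4,571,7953)$ and $(15,1189,9361)$, inequality \eqref{eq:l} gives $l<24000$ and $l<27000$ respectively. Both contradict $l>3.123\sqrt{ac}$. For the other thirteen, \eqref{eq:l} gives $l<22000$. They all have $\kappa>1.3$ and $s\ge5741$, so Lemmas \ref{lem:order} and \ref{lem:gap} give $l>23000$.

For the nine triples of Table \ref{tab:roots}, inequality \eqref{eq:l} and $\kappa m<l+\frac12$ give $m<m^*$, with $m^*$ as shown. Put
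$$\Phi(u)=(b-a\kappa^2)u^2+\eps(y-\kappa x)u.$$
These triples satisfy $a\kappa m^*<rs$ and $r<b/100$. Moreover $x=2rs-r'$ and $y=2bs+t'$, where $0<t'<s$. By \eqref{eq:q} and Lemma \ref{lem:order},
$$|\Phi(m)-4dq|=(\kappa m-l)\,|a(\kappa m+l)+\eps x|<a\kappa m+x/2<2rs.$$
We have $m>3.1s$, and $\Phi'(u)>3bs$ for $u\ge3s$. So the integer $m$ lies within $2r/(3b)<0.01$ of the positive root of
\begin{equation}\label{eq:root}
(b-a\kappa^2)u^2+\eps(y-\kappa x)u=4dq.
\end{equation}
Table \ref{tab:roots} lists all positive roots below $m^*$, for both signs $\eps$ and all $q\ge1$, with an error of less than $0.01$. (The roots are roughly $s(\sqrt{16q+1}-\eps)$, and only $q\le5$ occurs.) Each of them is more than $0.03$ away from the nearest integer. This is a contradiction.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccl}
\hline
$(a,r,s)$&$\kappa$&$m^*$&roots\\ \hline
$(1,571,2131)$&$1.41222$&$15600$&$6659.35$, $10115.05$, $10910.84$, $12790.56$,\\
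&&&$14366.54$, $15054.34$\\
$(1,373,2174)$&$1.39498$&$17600$&$6795.84$, $10321.47$, $11127.65$, $13051.07$,\\
&&&$14653.28$, $15360.59$, $17382.88$, $17399.37$\\
$(1,307,2417)$&$1.38426$&$18300$&$7556.89$, $11476.74$, $12369.20$, $14511.51$,\\
&&&$16289.05$, $17079.22$\\
$(3,433,3409)$&$1.31891$&$22200$&$10670.65$, $16200.55$, $17426.92$, $20481.48$\\
$(3,989,3691)$&$1.35147$&$16700$&$11538.93$\\
$(1,386,3821)$&$1.38202$&$15700$&$11943.83$\\
$(5,559,4401)$&$1.29293$&$22900$&$13784.12$, $20924.08$, $22485.50$\\
$(1,781,4552)$&$1.40440$&$14300$&$14222.60$\\
$(8,1055,6149)$&$1.28596$&$20000$&$19250.16$\\ \hline
\end{tabular}
\medskip
\caption{The positive roots of \eqref{eq:root} below $m^*$}\label{tab:roots}
\end{table}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that a Diophantine quintuple exists, and choose $a<b<c<d<e$ as in Section \ref{sec:aux}. If $\{a,b,c\}$ is an Euler triple, then Proposition \ref{prop:euler} gives $l>100t>5\cdot10^6$, whereas Proposition \ref{prop:l} gives $l<320000$. If it is not, then Lemma \ref{lem:list} places it in Table \ref{tab:triples}, and Proposition \ref{prop:non} excludes it. Hence no Diophantine quintuple exists. \qed

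\end{document}
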